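\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\pad}{\mathrm{pad}}
\newcommand{\Lmaj}{L_{\mathrm{maj}}}
\newcommand{\Lpad}{L_{\mathrm{pad}}}

\begin{document}

\title{Nonstochastic languages for two-way quantum automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Probabilistic finite automata with a cut-point recognise the same languages, the
stochastic ones, whether their head is one-way or two-way. Yakary{\i}lmaz and Say
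conjectured that two-way finite automata with quantum and classical states (2QCFA)
recognise no other languages. In this paper we disprove the conjecture. By describing
an automaton through super-operator weights rather than quantum states, we first show
that the conjecture holds for automata which halt from every configuration. We then
construct a 2QCFA with rational amplitudes, bounded error and polynomial expected
running time whose language is not stochastic. It contains infinite loops, but never
enters them. No probabilistic Turing machine using $o(\log\log n)$ space recognises
this language, even with unbounded error and unlimited time.
\end{abstract}

\section{Introduction}

A basic question about quantum automata is how much of their advantage survives when
the classical competitor may use unbounded error. The classical benchmark is the class
of \emph{stochastic} languages, those accepted by Rabin's probabilistic
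automata~\cite{Ra63} with a cut-point that need not be isolated. This class is very
stable. Turakainen~\cite{Tu69} showed that it does not grow when probabilities are
replaced by arbitrary real weights, and Ka\c{n}eps~\cite{Ka91} that it does not grow
when the head may move in both directions. Yakary{\i}lmaz and Say~\cite{YS11} proved
that real-time quantum automata recognise exactly the same class. They also found
quantum automata for nonstochastic languages. However, those automata keep their head
in superposition, so their quantum memory grows with the input.

The model with a fixed quantum memory and a classical two-way head, called 2QCFA, is
due to Ambainis and Watrous~\cite{AW02}. They showed that it recognises palindromes,
which no bounded-error two-way probabilistic automaton does~\cite{DS92}. It also
recognises $\{a^nb^n\}$ in polynomial time, which again is impossible
classically~\cite{DS90}. Remscrim extended these algorithms to many word problems and
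proved lower bounds on running time~\cite{Re20,Re21}. More recently, Say~\cite{Sa25}
gave a language that is recognised by a polynomial-time 2QCFA but by no bounded-error
probabilistic Turing machine using $o(\log\log n)$ space.

All these separations for 2QCFA require the classical machine to have bounded error.
Indeed, both languages of Ambainis and Watrous are stochastic. In 2009, Yakary{\i}lmaz
and Say conjectured that this is unavoidable: \emph{a 2QCFA cannot recognise a
nonstochastic language, even with unbounded error} \cite[Concluding remarks]{YS10}.
As far as we know, the conjecture has remained open. We show here that it is false.

Our notation follows the symbolic semantics of Feng, Deng and Ying~\cite{FDY12}, in
which the transitions of a quantum process carry super-operators and quantum states
do not appear. The resulting finite system describes the behaviour from all states
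at once, including those that no run reaches. For a 2QCFA, this system has a
determinant which a one-way weighted automaton can compute, and the conjecture follows
whenever the determinant is nonzero. It can vanish only if some configuration,
reachable or not, may loop for ever. Interference allows such loops to exist, and to
be avoided, for nonregular reasons. We turn this into a counterexample. More
precisely, we obtain
\begin{itemize}
\item a proof of the conjecture for automata that halt from every configuration, and
for the cut-point zero (Theorem~\ref{thm:positive});
\item a bounded-error 2QCFA with rational amplitudes that halts with probability one,
such that neither its language nor the complement is stochastic
(Theorems~\ref{thm:machine} and~\ref{thm:nonstoch});
\item a polynomial-time automaton with the same properties, which strengthens Say's
separation from bounded to unbounded error (Theorem~\ref{thm:main}).
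\end{itemize}

Several ingredients are borrowed. Two-way probabilistic automata were related to
rational series in~\cite{Ka91,AB92}, and determinants were used to simulate quantum
machines in~\cite{Wa03}. Races between rare events go back to Freivalds~\cite{Fr81},
and the encoding of linear maps in rare measurement outcomes is taken
from~\cite{YS10}. Padding was used to speed up 2QCFA in~\cite{Sa25}. Our language is
built on a classical curve with an isolated real point, the kampyle of Eudoxus. The
behaviour of continuous rational functions at such points is well known in real
algebraic geometry~\cite{KN15}.

The paper proceeds as follows. Section~2 fixes notation. Section~3 gives the symbolic
semantics of 2QCFA and the cases in which the conjecture holds. Section~4 constructs
the counterexample, and Section~5 proves that its language is not stochastic.
Section~6 reduces the running time to a polynomial. Section~7 lists some remaining
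questions.

\section{Preliminaries}

\subsection{Super-operators}

All Hilbert spaces are finite-dimensional and all super-operators are completely
positive. The identity super-operator is $\id$. As in~\cite{FDY12}, we write
$\mathcal{E}\eqsim\mathcal{F}$ if $\tr\,\mathcal{E}(\rho)=\tr\,\mathcal{F}(\rho)$ for
all $\rho$. A \emph{super-operator valued distribution} on a finite set assigns a
super-operator, its \emph{weight}, to each element, so that the sum of the weights is
$\eqsim\id$. Thus $\mathcal{E}\eqsim p\id$ says that an event has probability $p$ in
every state. The following facts are immediate:
\begin{equation}\label{eq:weights}
\mathcal{E}\eqsim p\id\ \text{ and }\ \mathcal{F}\eqsim q\id\ \text{ imply }\
\mathcal{E}\mathcal{F}\eqsim pq\id;\qquad
\mathcal{E}\eqsim 0\ \text{ implies }\ \mathcal{E}=0.
\end{equation}

\subsection{Stochastic languages}

A \emph{rational series} of dimension $D$ is a function $r(w)=\alpha\mu(w)\beta$ on
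$\Sigma^*$, where $\mu$ is a morphism from $\Sigma^*$ to the real $D\times D$ matrices,
$\alpha$ is a row vector and $\beta$ is a column vector. Dimensions add under linear
combinations. A machine with acceptance probability $f$ \emph{recognises $L$ with
cut-point $\lambda$} if $L=\{w: f(w)>\lambda\}$. It recognises $L$ \emph{with error
$\epsilon<1/2$} if $f\geq 1-\epsilon$ on $L$ and $f\leq\epsilon$ elsewhere. We use
three classical results.
\begin{enumerate}
\item A language is stochastic if and only if it equals $\{w: r(w)>0\}$ for some
rational series $r$~\cite{Tu69}.
\item A language recognised with a cut-point by a two-way probabilistic finite
automaton is stochastic~\cite{Ka91}.
\item If all computations of a nondeterministic Turing machine use $o(\log\log n)$
work space, then the machine uses bounded work space~\cite{HU69}.
\end{enumerate}
As in~\cite{Sa25}, a space bound for a probabilistic machine applies to every
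computation path. By (2) and (3), such a machine with space $o(\log\log n)$ recognises
only stochastic languages.

\section{2QCFA: Definition and Symbolic Semantics}

\subsection{Definition}

\begin{definition}
A 2QCFA $M$ has a register $\mathcal{H}$ with an initial state, and a finite set $S$ of
control states, among them an initial, an accepting and a rejecting one. For each
non-halting $s\in S$ and each $\sigma\in\Sigma\cup\{\vdash,\dashv\}$, it has a
super-operator valued distribution $\Delta_{s,\sigma}$ on $S\times\{-1,0,1\}$.
\end{definition}

On input $w$ the tape holds ${\vdash}w{\dashv}$, and the head starts on $\vdash$. In
state $s$ over the symbol $\sigma$, the automaton applies the instrument
$\Delta_{s,\sigma}$ to its register. The outcome gives the next state and the move of
the head, which never leaves the tape. We write $f(w)$ for the acceptance probability.
This is the model of~\cite{Re21}. The original model~\cite{AW02}, with unitaries and
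projective measurements, simulates it on a larger register.

We say that $M$ has \emph{rational amplitudes} if its initial state and its Kraus
operators have rational entries. Such an automaton can toss a fair coin, by using four
Kraus operators $I/2$ and grouping them in pairs.

We call $M$ \emph{halting} if, on every input, it halts with probability one from its
initial configuration. We call it \emph{strongly halting} if, on every input, it does
so from every head position, control state and register state.

\begin{example}\label{ex:dark}
Suppose a measurement on the input $a^ib^j$ succeeds with positive probability exactly
when $i\neq j$. Consider an automaton that performs it once and stops if it fails. If
it succeeds, the automaton repeats it until it succeeds again. This automaton is
halting. It is not strongly halting, since for $i=j$ the repetition would never end,
had it been started. We call such a loop \emph{dark}.
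\end{example}

\subsection{Super-operator weighted semantics}

We may assume that $M$ accepts only on $\vdash$, by letting it walk there first. This
affects neither $f$ nor the two halting properties.

Fix a tape $\sigma_0\cdots\sigma_{n+1}={\vdash}w{\dashv}$. Its symbolic transition
system has a node $(p,s)$ for each position $p$ and non-halting state $s$. The edge
from $(p,s)$ to $(p+h,s')$ has weight $\Delta_{s,\sigma_p}(s',h)$. Let $V$ be the real
space of families of Hermitian operators on $\mathcal{H}$ indexed by the non-halting
states, and let $d=\dim V$. The weights form a linear map $\T_w$ on $V^{n+2}$. It is
block tridiagonal, and its $p$th block column depends only on $\sigma_p$. It is
positive and does not increase the total trace, so its spectral radius is at most one.

Let $\rho_0\in V^{n+2}$ be the initial configuration, and let $\acc$ be the linear
functional giving the probability of accepting in the next step. Both involve only
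block $0$. For $0<\theta\leq1$ put
\[
f_\theta(w)=\sum_{l\geq0}\theta^l\,\acc(\T_w^l\rho_0).
\]
The terms are nonnegative, so $f_\theta(w)$ increases to $f_1(w)=f(w)$ as
$\theta\to1$.

\subsection{Connection of symbolic semantics and rational series}

\begin{lemma}\label{lem:det}
Let $D_w$ be a block tridiagonal real matrix with $d\times d$ blocks, indexed by the
positions of the tape, whose $p$th block column depends only on $\sigma_p$. Then
$w\mapsto\det D_w$ is a rational series of dimension $\binom{2d}{d}$.
\end{lemma}
\begin{proof}
Let $0\leq p\leq n$, and let $R$ be a set of $d$ rows from the block rows $p$ and
$p+1$. Write $v_p(R)$ for the minor formed by the block columns $0,\dots,p$, the block
rows $0,\dots,p-1$ and the rows in $R$. The vector $v_0$ does not depend on $w$.

Expand $v_{p+1}(R')$ by Laplace's rule along its last $d$ columns. These columns vanish
above block row $p$, and the other columns vanish below block row $p+1$. So each
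nonzero term is some $v_p(R)$ times a signed minor of block column $p+1$. The sign
depends only on the relative positions of $R$ and $R'$. Hence
$v_{p+1}=v_p\,\mu(\sigma_{p+1})$ for fixed matrices $\mu(\sigma)$. The same expansion
along the last block column gives $\det D_w=v_n\beta$ for a fixed vector $\beta$.
\end{proof}

\begin{theorem}\label{thm:positive}
Let a 2QCFA $M$ recognise $L$ with cut-point $\lambda$.
\begin{enumerate}
\item $L$ is the union of an increasing sequence of stochastic languages, all defined
by rational series of dimension $2\binom{2d}{d}$.
\item If $M$ is strongly halting, or if $\lambda=0$, then $L$ is stochastic.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\theta<1$, the determinant of $I-\theta\T_w$ is nonzero. It is therefore positive,
since it equals $1$ at $\theta=0$. Moreover,
$f_\theta(w)=\acc((I-\theta\T_w)^{-1}\rho_0)$. The formula for the determinant of a
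rank-one update gives
\begin{equation}\label{eq:det}
(f_\theta(w)-\lambda)\det(I-\theta\T_w)
=(1-\lambda)\det(I-\theta\T_w)-\det(I-\theta\T_w-\rho_0\,\acc).
\end{equation}
By Lemma~\ref{lem:det}, the right-hand side is a rational series of dimension
$2\binom{2d}{d}$. So $L_\theta=\{w:f_\theta(w)>\lambda\}$ is stochastic. These
languages increase to $L$, which proves (1).

If $\lambda=0$, then $L=L_{1/2}$. If $M$ is strongly halting, then $\T_w^l$ tends to
zero on positive elements, and hence everywhere. Its spectral radius is then below one,
and the argument above also applies to $\theta=1$.
\end{proof}

Part (2) shows that a halting counterexample needs dark loops. Part (1) shows that on
each finite set of inputs a 2QCFA agrees with a rational series of fixed dimension.
So a dimension count on finitely many inputs cannot refute the conjecture.

\section{An automaton with dark loops}

\subsection{The language}

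A \emph{block} is a word $B=a^ib^jc^k\#$ with $i,j,k\geq1$. Throughout, we write
\[
x=i-k,\qquad y=j-k,\qquad g=x^4-k^2(x^2+y^2).
\]

\begin{definition}
A block is \emph{admissible} if $g=0$. An admissible block is \emph{balanced} if
$i=j=k$, and \emph{skew} otherwise. The language $\Lmaj$ consists of the concatenations
of admissible blocks that contain more balanced than skew blocks.
\end{definition}

Every block $a^kb^kc^k\#$ is admissible, and hence balanced. The blocks $a^2bc\#$ and
$a^{24}b^{29}c^9\#$ are skew. If $g=0$ and $x=0$, then $y=0$. Consequently
\begin{equation}\label{eq:skew}
x\neq0\quad\text{and}\quad\frac{x^4}{x^2+y^2}=k^2\qquad\text{on every skew block.}
\end{equation}

\subsection{An exact test}

\begin{lemma}\label{lem:sweep}
Let $g_1,\dots,g_r\in\mathbb{Z}[i,j,k]$. There are a power of two $\Lambda$ and a
subroutine with rational amplitudes which reads a block $B$ once and returns an element
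of $\{1,\dots,r,\bot\}$. The weight of the output $l$ is
$\eqsim\Lambda^{-2|B|}g_l(i,j,k)^2\,\id$.
\end{lemma}
\begin{proof}
Index the basis of the register by the monomials in $i,j,k$ of degree at most
$\max_l\deg g_l$. Let $v(i,j,k)$ be the vector of their values. Then $v(0,0,0)$ is the
basis vector $e$ of the constant monomial. There are integer matrices $E_a,E_b,E_c$
with $E_av(i,j,k)=v(i+1,j,k)$, and likewise for $b$ and $c$. There are also integer
vectors $u_l$ with $u_l^Tv(i,j,k)=g_l(i,j,k)$.

The subroutine first resets the register to $e$. On a letter $\sigma\in\{a,b,c\}$ it
uses the Kraus operator $E_\sigma/\Lambda$. On $\#$ it uses the operators
$eu_l^T/\Lambda$, with output $l$. For large $\Lambda$, the matrices
\[
I-\Lambda^{-2}E_\sigma^TE_\sigma\qquad\text{and}\qquad I-\Lambda^{-2}\sum_lu_lu_l^T
\]
are positive semi-definite. Completing squares and applying Lagrange's four-square
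theorem, we write each as a finite sum of matrices $uu^T$ with $u$ rational. The
operators $eu^T$ complete the instruments. If one of them occurs, the output is
$\bot$. Otherwise the output $l$ has amplitude $\Lambda^{-|B|}g_l(i,j,k)$.
\end{proof}

Apply the lemma to $x$, $y$, $k$ and $g$. We call one run of this subroutine a
\emph{sweep}, and name its outputs $\mathsf{X}$, $\mathsf{Y}$, $\mathsf{K}$ and
$\mathsf{G}$. With $\tau=\Lambda^{-2|B|}$, they have probabilities $\tau x^2$,
$\tau y^2$, $\tau k^2$ and $\tau g^2$. The head can find the start of the current block
again, so sweeps can be repeated. We define two tests on a block.
\begin{itemize}
\item[$T_0$:] Sweep once. Succeed if the output is $\mathsf{K}$, and fail otherwise.
\item[$T_1$:] Sweep once. If the output is $\mathsf{K}$, succeed. If it is
$\mathsf{X}$, keep sweeping until the output is $\mathsf{X}$ or $\mathsf{Y}$, and
succeed if it is $\mathsf{X}$. In all other cases, fail.
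\end{itemize}
On a balanced block, the loop in $T_1$ is dark in the sense of Example~\ref{ex:dark}.

\begin{lemma}\label{lem:test}
On every block, $T_1$ makes at most two sweeps in expectation, and $T_0$ succeeds with
probability $\tau k^2$. The test $T_1$ succeeds with probability exactly $\tau k^2$ on
a balanced block, and exactly $2\tau k^2$ on a skew block.
\end{lemma}
\begin{proof}
Let $\mathcal{X}$ and $\mathcal{K}$ be the weights of $\mathsf{X}$ and $\mathsf{K}$.
Let $\mathcal{N}\eqsim(1-\tau(x^2+y^2))\id$ be the total weight of the outputs other
than $\mathsf{X}$ and $\mathsf{Y}$. Success has weight $\mathcal{K}$ in $T_0$, and
weight
\[
\mathcal{K}+\sum_{l\geq0}\mathcal{X}\mathcal{N}^l\mathcal{X}
\]
in $T_1$. If $x=0$, then $\mathcal{X}=0$ by (\ref{eq:weights}). The sum vanishes and
only one sweep is made.

If $x\neq0$, the loop is entered with probability $\tau x^2$, and then lasts
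$1/(\tau(x^2+y^2))$ sweeps in expectation. This gives the bound on the number of
sweeps. By (\ref{eq:weights}), the sum is $\eqsim\tau x^4(x^2+y^2)^{-1}\id$. On a skew
block this equals $\tau k^2\id$, by (\ref{eq:skew}).
\end{proof}

\subsection{The automaton}

A \emph{race} between two experiments proceeds in rounds. In each round a fair coin
selects one experiment, which is then run. The first experiment to succeed wins. If the
success probabilities are $p$ and $q$, these experiments win with probabilities
$p/(p+q)$ and $q/(p+q)$, and the expected number of rounds is $2/(p+q)$.

\begin{theorem}\label{thm:machine}
For every $t\geq2$, the language $\Lmaj$ is recognised with error $2^{-t}$ by a halting
2QCFA with rational amplitudes. On inputs of length $n$, it makes $2^{O(n)}$ rounds in
expectation. Each round starts at $\vdash$ and takes $O(n)$ steps in expectation,
whatever happened before.
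\end{theorem}
\begin{proof}
The automaton first rejects, deterministically, unless the input is a nonempty
concatenation of blocks. It then runs two phases.

\emph{Phase 1.} In each round, sweep every block once and reject if $\mathsf{G}$
occurs. Otherwise go to Phase~2 with probability $2^{-t}\Lambda^{-2n}$. This
probability is produced by tossing a fixed number of coins per symbol.

If all blocks are admissible, Phase~1 never rejects. If not, then $g^2\geq1$ for some
block, so each round rejects with probability at least $\Lambda^{-2n}$. In that case
Phase~2 is reached with probability at most $2^{-t}$. The expected number of rounds is
at most $2^t\Lambda^{2n}$.

\emph{Phase 2.} Let $E_0$ be the experiment that runs $T_0$ on every block and succeeds
if all these tests succeed. Define $E_1$ from $T_1$ in the same way. Let $E_2$ toss one
coin per block and succeed if all show heads. The automaton races the following two
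experiments, and accepts if the first wins and rejects if the second wins.
\begin{itemize}
\item \textsc{Yes} succeeds if $4t$ runs of $E_0$ succeed and $t$ coins show heads.
\item \textsc{No} succeeds if $4t$ runs of $E_1$ and $2t$ runs of $E_2$ succeed.
\end{itemize}
Let $\Pi$ be the product of $\tau k^2$ over all blocks, so that
$\Pi\geq\Lambda^{-2n}$. Then \textsc{Yes} succeeds with probability
$p=(\Pi^4/2)^t$. Hence the race takes $2^{O(n)}$ rounds in expectation on every input.
By Lemma~\ref{lem:test}, each round takes $O(n)$ steps in expectation.

Suppose the input consists of $u$ skew and $v$ balanced blocks. By
Lemma~\ref{lem:test}, $E_1$ succeeds with probability $2^u\Pi$. So \textsc{No} succeeds
with probability
\[
q=(2^u\Pi)^{4t}\,2^{-2t(u+v)}=(2\cdot4^{u-v})^t\,p.
\]
If $v>u$, then $q\leq2^{-t}p$. If $v\leq u$, then $q\geq2^tp$. In both cases the error
is below $2^{-t}$.
\end{proof}

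The exactness in Lemma~\ref{lem:test} matters. A test that errs with a small
probability depending only on the block would accumulate its errors over long lists of
blocks.

\section{Nonstochasticity}

We work with the accumulated weights of a
hypothetical rational series for $\Lmaj$.

\subsection{Cones of weights}

The first lemma turns sign conditions into a linear condition. Its proof is in the
spirit of Perron--Frobenius theory.

\begin{lemma}\label{lem:cone}
Let $\A$ be a finite-dimensional real algebra with unit. Let $P$ and $J$ be subsets,
each of which spans $\A$, such that
\[
PP\subseteq P\qquad\text{and}\qquad PJ\cup JP\cup JJ\subseteq J.
\]
If a linear functional $\ell$ is nonnegative on $P$ and nonpositive on $J$, then
$\ell=0$.
\end{lemma}
\begin{proof}
Suppose $\ell\neq0$. After passing to a quotient, we may assume that $\ker\ell$
contains no nonzero two-sided ideal. Let $K$ and $H$ be the closed convex cones
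generated by $P$ and $J$. They satisfy the same inclusions and sign conditions as $P$
and $J$, and both have nonempty interior. Fix a submultiplicative norm on $\A$, and
write $\varrho(X)=\lim_n\|X^n\|^{1/n}$ for the spectral radius.

Take $X\in\operatorname{int}K$. The open set
$\operatorname{int}K\cap(X+\operatorname{int}H)$ is nonempty, because it contains
$X+\epsilon Z$ for $Z\in\operatorname{int}H$ and small $\epsilon>0$. It therefore
contains an invertible element $Y$. Since $\varrho(Y)>0$, we can rescale $Y$ slightly
so that $\varrho(Y)\neq\varrho(X)$. Expanding $(X+(Y-X))^n$ shows that
\[
Y^n-X^n\in H\qquad\text{for all }n\geq1.
\]
There are two cases.
\begin{enumerate}
\item $\varrho(Y)>\varrho(X)$. Let $W$ be a limit point of $Y^n/\|Y^n\|$. Since
$\|X^n\|/\|Y^n\|\to0$, we have $W\in K\cap H$. For $U,U'\in K$ it follows that
$UWU'\in K\cap H$, and hence $\ell(UWU')=0$.
\item $\varrho(Y)<\varrho(X)$. Let $W$ be a limit point of $X^n/\|X^n\|$. Now $W\in K$
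and $-W\in H$. For $U,U'\in H$, both $UWU'$ and $-UWU'$ lie in $H$, and hence
$\ell(UWU')=0$.
\end{enumerate}
In either case $W\neq0$. As $K$ and $H$ both span $\A$, the functional $\ell$ vanishes
on the ideal generated by $W$. This is a contradiction.
\end{proof}

\subsection{Linear dependence of blocks}

The identity (\ref{eq:skew}) fails to extend to balanced blocks, where our subroutine
produces the value $0$ in place of $k^2$. A rational series cannot behave in this way.
The reason is that the balanced triples lie on the same irreducible complex surface as
the skew ones.

\begin{lemma}\label{lem:span}
For every morphism $\mu$ from $\{a,b,c,\#\}^*$ to real matrices, there is a balanced
block $Z$ such that $\mu(Z)$ is a linear combination of the matrices $\mu(B)$ with $B$
skew.
\end{lemma}
\begin{proof}
Consider the polynomial curve
\[
\gamma(s)=\bigl(\,2s^2(s^2-1),\ \ (s^2-1)^2+2s(s^2+1),\ \ (s^2-1)^2\,\bigr).
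\]
For $(i,j,k)=\gamma(s)$ we have $x=(s^2-1)(s^2+1)$ and $y=2s(s^2+1)$. Thus
$x^2+y^2=(s^2+1)^4$ and $g=0$. Since $g$ is homogeneous, $n\gamma(s)$ gives a skew
block for all integers $s\geq2$ and $n\geq1$. The three coordinates of $\gamma$ are
linearly independent polynomials, and
\[
\gamma(\sqrt{-1})=(4,4,4).
\]

Let $G$ be the multiplicative group generated by the nonzero complex eigenvalues of
$\mu(a)$, $\mu(b)$ and $\mu(c)$. Choose a multiple $q$ of the order of its torsion
subgroup that is at least the size of the matrices. The group $G^q$ of $q$th powers is
torsion-free. We claim that $Z=a^{4q}b^{4q}c^{4q}\#$ has the required property.

Let $\psi$ be a linear functional that vanishes on $\mu(B)$ for all skew $B$. It
suffices to show $\psi(\mu(Z))=0$. By the Jordan normal form, for all triples $v$ of
positive integers,
\[
F(v):=\psi\bigl(\mu(a^{qv_1}b^{qv_2}c^{qv_3}\#)\bigr)=\sum_\kappa p_\kappa(v)\,\kappa^v .
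\]
Here $\kappa$ runs over finitely many distinct triples of elements of $G^q$, the
$p_\kappa$ are complex polynomials, and
$\kappa^v=\kappa_1^{v_1}\kappa_2^{v_2}\kappa_3^{v_3}$.

For $\kappa\neq\kappa'$, the map $v\mapsto\kappa^v/\kappa'^{\,v}$ is a nontrivial
homomorphism from $\mathbb{Z}^3$ to a torsion-free group. Its kernel therefore lies in
a plane through the origin. Such a plane contains $\gamma(s)$ for only finitely many
$s$. So, for all large integers $s$, the nonzero numbers $\kappa^{\gamma(s)}$ are
pairwise distinct. For these $s$ and all $n\geq1$,
\[
0=F(n\gamma(s))=\sum_\kappa p_\kappa(n\gamma(s))\,\bigl(\kappa^{\gamma(s)}\bigr)^n .
\]
The sequences $n^l\xi^n$, for distinct pairs $(l,\xi)$ with $\xi\neq0$, are linearly
independent. Hence $p_\kappa(\gamma(s))=0$ for every $\kappa$ and all large integers
$s$. This is then an identity of polynomials in $s$. Substituting $s=\sqrt{-1}$ gives
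$p_\kappa(4,4,4)=0$ for every $\kappa$, so $\psi(\mu(Z))=F(4,4,4)=0$.
\end{proof}

\subsection{The lower bound}

Let $\Gamma$ be the set of admissible blocks. We allow the final vector of the series
to vary, since this is needed in Section~6.

\begin{prop}\label{prop:lower}
There are no row vector $\alpha$, morphism $\mu$ and sequence $(\beta_m)$ of column
vectors such that, for each $w\in\Gamma^*$ and all sufficiently large $m$,
\[
\alpha\mu(w)\beta_m>0\iff w\in\Lmaj .
\]
The same holds with $\Lmaj$ replaced by its complement.
\end{prop}
\begin{proof}
Suppose they exist. For $w\in\Gamma^*$, let $\chi(w)$ be the number of balanced blocks
minus the number of skew blocks. Then $w\in\Lmaj$ exactly when $\chi(w)>0$. Let $W_0$
be the monoid of words in $\Gamma^*$ with $\chi=0$.

We first make the weights invertible, by the usual minimal-rank argument. Choose
$e\in\Gamma^*$ such that $\mu(e)$ has minimal rank. Appending blocks does not increase
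the rank, so we may take $e\in W_0$. Let $U$ be the column space of $\mu(e)$. For
$B\in\Gamma$, the matrix $\mu(eB)$ maps $U$ onto the column space of $\mu(eBe)$. This
space is contained in $U$, and equals $U$ by minimality. So
\[
\nu(B)=\mu(eB)|_U
\]
is an invertible operator on $U$. Extend $\nu$ to a morphism on $\Gamma^*$. For an
operator $X$ on $U$, put $\ell_m(X)=\alpha X\mu(e)\beta_m$. Then
\begin{equation}\label{eq:insert}
\ell_m(\nu(B_1\cdots B_r))=\alpha\,\mu(eB_1eB_2\cdots eB_re)\,\beta_m ,
\end{equation}
and inserting copies of $e$ does not change $\chi$.

Let $P=\nu(W_0)$ and let $\A$ be its linear span, an algebra with unit. Take $Z$ from
Lemma~\ref{lem:span}. Then $\nu(Z)=\sum_Bc_B\,\nu(B)$, a finite sum over skew blocks.
Since $BZ\in W_0$ for each skew $B$, we get
\[
\nu(ZZ)=\sum_Bc_B\,\nu(BZ)\in\A .
\]
Let $W_+$ be the set of words with $\chi>0$ in the monoid generated by $W_0$ and $ZZ$,
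and let $J=\nu(W_+)$. Then $J\subseteq\A$, and the inclusions of Lemma~\ref{lem:cone}
hold. The span of $J$ is an ideal of $\A$. It contains $\nu(ZZ)$, whose inverse is a
polynomial in $\nu(ZZ)$ and so lies in $\A$. Hence $J$ spans $\A$.

Consider first the case of $\Lmaj$. By (\ref{eq:insert}), for all large $m$, depending
on $w$, we have $\ell_m(\nu(w))\leq0$ if $w\in W_0$ and $\ell_m(\nu(w))>0$ if
$w\in W_+$. In particular, the restriction of $\ell_m$ to $\A$ is nonzero for large
$m$. Normalise these restrictions and let $\ell$ be a limit point. Then $\ell\neq0$,
while $-\ell$ is nonnegative on $P$ and nonpositive on $J$. This contradicts
Lemma~\ref{lem:cone}.

For the complement, the roles of $W_0$ and $W_+$ in the inequalities are exchanged, and
we apply the lemma to $\ell$ itself.
\end{proof}

Taking a constant sequence $(\beta_m)$ disproves the conjecture.

\begin{theorem}\label{thm:nonstoch}
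Neither $\Lmaj$ nor its complement is stochastic.
\end{theorem}

\begin{corollary}
No strongly halting 2QCFA recognises $\Lmaj$ with any cut-point. No 2QCFA recognises it
with one-sided error of either kind.
\end{corollary}
\begin{proof}
The first claim follows from Theorems~\ref{thm:positive}(2) and~\ref{thm:nonstoch}.
With one-sided error, either $\Lmaj$ is the set of inputs accepted with positive
probability, or its complement is the set of inputs rejected with positive probability.
That set is stochastic by the case $\lambda=0$ of Theorem~\ref{thm:positive}(2).
\end{proof}

So dark loops cannot in general be removed from a 2QCFA without changing its language.

\section{A polynomial-time automaton}

For $m\geq1$, let $\pad(m)=1\,0\,1\,0^2\,1\,0^4\cdots1\,0^{2^{m-1}}$. This word has
length at least $2^m$. Define
\[
\Lpad=\{\,w\,\pad(m)\ :\ w\in\Lmaj,\ m\geq|w|\,\}.
\]
We check the padding by the rotation method of~\cite{AW02}, using algebraic amplitudes
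as in~\cite{Re20}. Let $e^{\mathrm{i}\varphi}=(3+4\mathrm{i})/5$. This number is not an
algebraic integer, so it is not a root of unity. Baker's theorem on linear forms in
logarithms \cite[Theorem 3.1]{Ba75} then gives a constant $C_0$ such that
\begin{equation}\label{eq:baker}
|\sin l\varphi|\geq(|l|+1)^{-C_0}\qquad\text{for all integers }l\neq0.
\end{equation}

\begin{lemma}\label{lem:poly}
For every $\epsilon>0$, the language $\Lpad$ is recognised with error at most
$\epsilon$ by a 2QCFA with rational amplitudes in polynomial expected time.
\end{lemma}
\begin{proof}
Let $N$ be the input length, and fix $t\geq2$ with $3\cdot2^{-t}\leq\epsilon$. A fair
random walk from the first input symbol reaches $\dashv$ before $\vdash$ with
probability $1/(N+1)$, and takes $N$ steps in expectation. So for any integer constant
$C$ we can produce an event of probability $(N+1)^{-C}$ in expected time $O(N)$.

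The automaton rejects unless the input has the form
$w\,1\,0^{n_1}1\,0^{n_2}\cdots1\,0^{n_m}$, where $w\in\{a,b,c,\#\}^*$, $n_1=1$ and all
$n_l\geq1$. It then runs three stages.

\emph{Stage 1.} In each round, do the following for every $l<m$. Reset a qubit to
$|0\rangle$. Rotate it by $2\varphi$ for each zero of the $l$th segment and by
$-\varphi$ for each zero of the next. Measure it, and reject on outcome $1$. At the end
of the round, go to Stage~2 with probability $2^{-t}(N+1)^{-C_1}$.

A correct padding is never rejected. If some $n_{l+1}\neq2n_l$, then by
(\ref{eq:baker}) each round rejects with probability at least $(N+1)^{-C_1}$, for a
suitable integer constant $C_1$. So an incorrect padding passes with probability at
most $2^{-t}$. The stage takes polynomial expected time.

\emph{Stage 2.} Race two coin-tossing experiments with success probabilities
$2^{-2t|w|}$ and $2^{-t(2m+1)}$. Go to Stage~3 if the first wins, and reject otherwise.
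This decides whether $m\geq|w|$ with error at most $2^{-t}$, in $2^{O(m)}$ expected
rounds.

\emph{Stage 3.} Run the automaton of Theorem~\ref{thm:machine} on $w$, treating the
first symbol $1$ as the right end-marker.

Finally, we add a time-out. Between any two rounds of Stages~2 and~3, the automaton
rejects with probability $(N+1)^{-C}$. Each round takes $O(N)$ steps in expectation, so
the expected running time is polynomial on every input. The loop in $T_1$ lies inside a
round and is not interrupted.

The time-out only lowers the acceptance probability. Hence a non-member is accepted
with probability at most $2^{-t}$. For a member we have $|w|\leq m\leq\log_2N$. Without
the time-out, Stages~2 and~3 would then take at most $N^{C_2}$ rounds in expectation,
for a constant $C_2$ independent of $C$. So the time-out occurs with probability at
most $N^{C_2}(N+1)^{-C}$, which is at most $2^{-t}$ for a large enough $C$. The total
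error on members is at most $3\cdot2^{-t}$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
The language $\Lpad$ is recognised with arbitrarily small error, in polynomial expected
time, by a 2QCFA with rational amplitudes. Neither $\Lpad$ nor its complement is
stochastic. In particular, $\Lpad$ is not recognised with any cut-point by a two-way
probabilistic finite automaton, or by a probabilistic Turing machine using
$o(\log\log n)$ space, whatever its running time.
\end{theorem}
\begin{proof}
The first claim is Lemma~\ref{lem:poly}. Suppose a rational series
$\alpha\mu(\cdot)\beta$ is positive exactly on $\Lpad$, or exactly on its complement.
Put $\beta_m=\mu(\pad(m))\beta$. For $m\geq|w|$, the word $w\,\pad(m)$ lies in $\Lpad$
if and only if $w\in\Lmaj$. This contradicts Proposition~\ref{prop:lower}. The last
claim follows from the results quoted in Section~2.2.
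\end{proof}

\section{Conclusion and further work}

We have disproved the conjecture of Yakary{\i}lmaz and Say. It fails even with bounded
error, rational amplitudes and polynomial expected time, so the theorem of Ka\c{n}eps
has no quantum analogue. The super-operator weighted semantics also locates the
failure. The conjecture holds for automata that halt from every configuration, and our
automata owe their extra power to loops that they never enter.

One question concerns larger space bounds. From logarithmic space upwards, quantum and
probabilistic machines with unbounded error have the same power~\cite{Wa03}.
Theorem~\ref{thm:main} separates them for space $o(\log\log n)$, with the quantum
machine using a classical head. Our argument does not cover the range in between. By
Theorem~\ref{thm:positive}(1), a lower bound there would have to exploit the fact that
a classical machine uses one fixed set of transition probabilities for all input
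lengths.

A second question is which exact tests dark loops provide. Our test distinguishes an
isolated real point of a curve from the rest of that curve. We do not know whether a
2QCFA can decide, without such a restriction on the blocks, if most blocks $a^ib^j\#$
of its input satisfy $i=j$. Nor do we know whether $\Lmaj$ is a finite Boolean
combination of stochastic languages.

\end{document}
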